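\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\ITI}{\mathrm{ITI}}
\newcommand{\Diff}{\mathrm{Diff}^\infty_+}
\newcommand{\RI}{\mathcal R^{[0,1]}_n}
\newcommand{\RS}{\mathcal R^{\T^1}_{n,\mathrm{nf}}}
\newcommand{\Cid}{\mathcal C_{\id}}
\newcommand{\xit}{\tilde\xi}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

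\title{A short proof that the space of smooth $\Z^n$-actions\\ on the interval is connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonatti and Eynard-Bontemps showed that every $C^\infty$ orientation-preserving action of $\Z^n$ on $[0,1]$ is a limit of actions isotopic to the trivial one. We give a short proof, in which the analysis reduces to a one-page estimate on a single orbit. We also recover their theorem on nonfree actions on the circle.
\end{abstract}

\section{Introduction}

\subsection{General setting}

Commuting diffeomorphisms of an interval describe the holonomy of a codimension one foliation near a toral leaf. For this reason, deforming foliations of $3$-manifolds leads to the problem of deforming such diffeomorphisms while keeping them commuting \cite{Ey2}.

What can be done depends on the regularity. Eynard \cite{Ey1} joined any smooth action of $\Z^n$ on $[0,1]$ to the trivial one through $C^1$ actions. Navas \cite{Na2} proved that the space of $C^1$ actions is path-connected. Eynard-Bontemps and Navas \cite{EN1} obtained path-connectedness in class $C^{1+ac}$ and connectedness in class $C^2$.

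In class $C^\infty$, connectedness is a theorem of Bonatti and Eynard-Bontemps \cite{BE}. The difficulty in this class is that the vector field generating a smooth diffeomorphism need not be $C^2$ at a fixed point where the diffeomorphism is infinitely tangent to the identity. This was discovered by Sergeraert \cite{Se}. The proof in \cite{BE} overcomes it by extending Sergeraert's estimates on the higher derivatives of the vector field; these estimates were recently refined in finite regularity in \cite{EN2}. Our purpose is to give a simpler proof of the theorem of \cite{BE}.

\subsection{Precise results}

Let $\RI$ be the set of $n$-tuples of commuting elements of $\Diff[0,1]$, with the $C^\infty$ topology. In each space of actions considered below, $\Cid$ is the path component of $(\id,\dots,\id)$.

\begin{theoremA}[Bonatti, Eynard-Bontemps]
For every $n$, the set $\Cid$ is dense in $\RI$. In particular, $\RI$ is connected.
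\end{theoremA}

\begin{proof}[Idea of the proof]\renewcommand{\qedsymbol}{}
Cut $[0,1]$ at the points where the whole group is infinitely tangent to the identity. On each piece, classical theorems show that the group is cyclic or lies in the flow of a vector field $\xi$ which is smooth except possibly at the cut points. Cyclic groups and smooth flows are easy to contract. So the task is to remove the singularities of $\xi$ by a change which is $C^k$-small on the generators of the group.

We do this by multiplying $\xi$ by a cutoff function. Let $f$ be the time-$1$ map of $\xi$ and suppose that $0$ is a cut point. Take $x_0$ near $0$ at which the displacement $\delta=|f(x_0)-x_0|$ is at least as large as anywhere in $[0,x_0]$, and write
\[
\delta=\ell^{k+1},\qquad \eps=\ell^k .
\]
Switching off a field of size $\delta$ over a length $\ell$ should cost $\delta\ell^{-k}=\ell$ in the $C^k$ norm. The orbit of $x_0$ needs a time of order $1/\eps$ to travel this length, so we take $1/\eps$ as the unit of time. The logarithm $v$ of the speed of the orbit $\f$ then satisfies
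\[
\frac{v(s+\eps)-v(s)}{\eps}=\Psi(\f(s)),\qquad |\f'|=e^{v},
\]
with $\Psi$ bounded in $C^k$. This is a discretized differential equation, and the usual bootstrap bounds the derivatives of $v$ one after another. These bounds are all that the cutoff requires.
\end{proof}

On the circle $\T^1=\R/\Z$, let $\RS$ be the space of commuting $n$-tuples $(f_1,\dots,f_n)$ in $\Diff\T^1$ such that, for all $i,j$, some $f_i^pf_j^q$ with $(p,q)\ne(0,0)$ has a fixed point. The second theorem of \cite{BE} follows quickly.

\begin{theoremB}[Bonatti, Eynard-Bontemps]
For every $n$, the set $\Cid$ is dense in $\RS$. In particular, $\RS$ is connected.
\end{theoremB}

\subsection{Conclusion: what is borrowed and what is new}

The general plan comes from \cite{BE}: the alternative between cyclic groups and flows, the choice of points of maximal displacement, the reduction to finitely many pieces, and the passage to the circle. Two analytic ideas go back to Sergeraert \cite{Se}: interpolating between the derivatives of a flat function, and differentiating the series that represents $D\xi$. Differentiation in time corresponds to the Lie derivative along $\xi$ used in \cite{BE}.

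What is new is the choice of scales, the formulation of the estimate as the boundedness of one function along one orbit (Lemma~\ref{l:key}), and the cutoff in the time variable. They remove the following parts of the original proof.
\begin{itemize}
\item The bounds on $\xi^{j-1}D^j\xi$, which are proved in \cite[\S4]{BE} with two families of universal polynomials and a simultaneous induction on four statements. Here a single induction says that $v',v'',\dots$ are bounded.
\item The control of $\xi$ on a whole neighbourhood of a cut point, where other fixed points may accumulate. Here the estimate involves only one interval without fixed points.
\item The construction of a new vector field by stretching $D^k\xi$ and integrating $k$ times, and the subsequent removal of its flat zeros.
\end{itemize}
For Theorem A we quote only the classical Theorems~\ref{t:SK} and~\ref{t:T}, which are also the starting point of \cite{BE}. No result of \cite{BE} and no estimate of \cite{Se} is assumed. Like the original proof, ours does not decide whether $\RI$ is path-connected.

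\section*{Notations}

Smooth means $C^\infty$, and all diffeomorphisms preserve the orientation. We write $D$ for the derivative in the space variable and a prime for the derivative in time. For a function $w$ on an interval $J$, we set $\norm{w}_{k,J}=\max_{0\le j\le k}\sup_J|D^jw|$.

A diffeomorphism $f$ is \emph{ITI} (infinitely tangent to the identity) at $c$ if $f-\id$ and all its derivatives vanish at $c$. Such points form a closed subset $\ITI(f)$ of the set $\Fix(f)$ of fixed points. A fixed point outside $\ITI(f)$ is isolated in $\Fix(f)$.

Vector fields on an interval are identified with functions, and $\xi^t$ is the time-$t$ map of $\xi$.

\section{$\Z^n$-actions on the segment}

We first describe an action between its ITI points (\S\ref{ss:rig}). We then truncate the generating vector field (\S\ref{ss:trunc}), using an estimate whose proof is postponed to Section~\ref{s:est}. Theorem A follows in \S\ref{ss:A}.

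\subsection{Rigidity of commuting diffeomorphisms}\label{ss:rig}

Proofs of the next two statements can be found in \cite[Chapters IV--V and Appendix 3]{Yo}; for the first, see also \cite[\S4.1]{Na1}.

\begin{theorem}[Szekeres \cite{Sz}, Kopell \cite{Ko}]\label{t:SK}
A smooth diffeomorphism $f$ of $[a,b)$ with no fixed point in $(a,b)$ is the time-$1$ map of a unique $C^1$ vector field $\xi$ on $[a,b)$, called its \emph{Szekeres field}. This field is smooth and nowhere zero on $(a,b)$. Every $C^1$ diffeomorphism of $[a,b)$ commuting with $f$ equals $\xi^t$ for some $t\in\R$. The same holds on $(a,b]$.
\end{theorem}

\begin{theorem}[Takens \cite{Ta}; Sternberg \cite{St} in the hyperbolic case]\label{t:T}
Let $c$ be a fixed point of a smooth diffeomorphism $f$ of an interval, and assume that $f$ is not ITI at $c$. Then the Szekeres fields of $f$ on the two sides of $c$ (on one side, if $c$ is an endpoint) form a vector field which is smooth near $c$.
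\end{theorem}

The following consequence is known (see \cite[\S2.1]{BE}). We prove it for completeness.

\begin{proposition}\label{p:str}
Let $G\subset\Diff[0,1]$ be an abelian group, $Z=\bigcap_{g\in G}\ITI(g)$, and $I$ a connected component of $[0,1]\setminus Z$. One of the following holds.
\begin{enumerate}
\item[(a)] There is $h\in G$ such that every element of $G$ agrees on $I$ with a power of $h$.
\item[(b)] There are a smooth vector field $\xi$ on $I$ and a homomorphism $\tau\colon G\to\R$ with dense image such that $g=\xi^{\tau(g)}$ on $I$ for all $g\in G$. Moreover, some $f\in G$ has $\tau(f)=1$ and is nowhere ITI in $I$, and on each component $(a,b)$ of $I\setminus\Fix(f)$ the field $\xi$ agrees with the Szekeres fields of both $f|_{[a,b)}$ and $f|_{(a,b]}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $f\in G$ and a component $J$ of $[0,1]\setminus\ITI(f)$ with $J\subset I$. The fixed points of $f$ in $J$ are isolated, so they divide $J$ into a finite or infinite chain of consecutive intervals $(a,b)$.

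\emph{Every $g\in G$ preserves each $(a,b)$.} Otherwise $g$ moves an endpoint $c$ of $(a,b)$. Let $(a',b')$ be the component of $[0,1]\setminus\Fix(g)$ containing $c$. The points $g^m(c)$, $m\in\Z$, are fixed by $f$, hence so are their limits $a'$ and $b'$. By Theorem~\ref{t:SK}, $f$ lies in the flow of the Szekeres field of $g|_{[a',b')}$. As $f$ fixes $c$, it is the identity on $(a',b')$. This is impossible, since $(a',b')$ meets $(a,b)$.

\emph{The time of $g$ is well defined on $J$.} By Theorem~\ref{t:SK}, $g$ agrees on $(a,b)$ with a time-$t$ map of each of the two Szekeres fields of $f$. For either field and for $p,q\in\Z$, we have $qt-p>0$ exactly when $g^qf^{-p}$ moves the points of $(a,b)$ in the same direction as $f$. So the two values of $t$ are equal.

Now let $c\in J\cap\Fix(f)$, and let $\xi$ be the smooth field near $c$ given by Theorem~\ref{t:T}. Since $f$ is not ITI at $c$, the Taylor series of $\xi$ has a leading term $\lambda(x-c)^r$ with $\lambda\neq0$. Then $D\xi^t(c)=e^{t\lambda}$ if $r=1$, and $\xi^t(x)=x+t\lambda(x-c)^r+\cdots$ if $r\ge2$. Thus the Taylor series of $g$ at $c$ determines the time of $g$ on each side of $c$, and the two times agree.

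We obtain a single homomorphism $\tau\colon G\to\R$ for all the intervals of the chain, with $\tau(f)=1$. The same expansions show that
\begin{equation}\label{e:dich}
\text{$g=\id$ on $J$ if $\tau(g)=0$, \quad and \quad $g$ is nowhere ITI in $J$ if $\tau(g)\ne0$.}
\end{equation}

\emph{We have $J=I$.} Otherwise some endpoint $c$ of $J$ lies in $I\cap\ITI(f)$, and some $g\in G$ is not ITI at $c$. Applying \eqref{e:dich} with the roles of $f$ and $g$ exchanged gives $f=\id$ near $c$, contrary to the definition of $J$.

If $\tau(G)$ is cyclic, then (a) holds for any $h$ such that $\tau(h)$ generates it. Otherwise $\tau(G)$ is dense. On each $(a,b)$ the flows of the two Szekeres fields then agree for a dense set of times, so the fields are equal. By Theorem~\ref{t:T} they fit together into a smooth field on $I$, and (b) holds.
\end{proof}

\subsection{Truncating the vector field}\label{ss:trunc}

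\begin{proposition}\label{p:trunc}
In case (b) of Proposition~\ref{p:str}, let $f_1,\dots,f_n\in G$, $k\ge1$ and $\eta>0$. There is a smooth vector field $\xit$ on $\bar I$, vanishing near $\bar I\cap Z$ and at the endpoints of $\bar I$, such that
\[
\bigl\|\xit^{\,\tau(f_i)}-f_i\bigr\|_{k,\bar I}\le\eta\qquad(1\le i\le n).
\]
\end{proposition}

The proof rests on the following estimate, proved in Section~\ref{s:est}.

\begin{lemma}\label{l:key}
Let $f\in\Diff[0,1]$ be ITI at $0$ and let $k\ge1$. Let $x_0$ satisfy
\begin{equation}\label{e:record}
\delta:=x_0-f(x_0)=\norm{f-\id}_{0,[0,x_0]}>0 .
\end{equation}
Let $(a,b)$ be the component of $[0,1]\setminus\Fix(f)$ containing $x_0$, and $\xi$ the Szekeres field of $f|_{[a,b)}$. Put
\[
\ell=\delta^{1/(k+1)},\qquad \eps=\ell^k,\qquad \f(s)=\xi^{s/\eps}(x_0).
\]
Then the $C^k$ norm of $\log(|\f'|/\ell)$ on $[0,1]$ is bounded by a constant depending only on $f$ and $k$.
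\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:trunc}]
After an affine change of variable, $\bar I=[0,1]$. We take $\xit=\theta\xi$, where the function $\theta$ equals $1$ except near the endpoints that lie in $Z$. We describe $\theta$ near $0$, assuming $0\in Z$. If $1\in Z$, the symmetric construction is made near $1$.

\emph{Choice of $x_0$.} Let $f$ be as in (b). For small $x>0$, let $x_0$ maximize $|f-\id|$ on $[0,x]$. The maximum is positive because $f$ is nowhere ITI in $I$. If $f(x_0)<x_0$, then \eqref{e:record} holds. If $f(x_0)>x_0$, it holds for $f^{-1}$ at the point $f(x_0)$, since $|f^{-1}-\id|\circ f=|f-\id|$. So, after replacing $(f,\xi,\tau)$ by $(f^{-1},-\xi,-\tau)$ if necessary, there are points $x_0$ arbitrarily close to $0$ satisfying \eqref{e:record}. We use the notation of Lemma~\ref{l:key}. Note that $\ell$ and $\eps$ tend to $0$ with $x_0$, and that $\f$ is decreasing. Below, all bounds are independent of $x_0$.

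\emph{The cutoff.} Fix a smooth function $\chi\colon[0,1]\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. Set
\[
\theta=0\ \text{ on }[0,\f(1)],\qquad \theta=\chi\circ\f^{-1}\ \text{ on }[\f(1),x_0].
\]
Let $\Phi=(\f-x_0)/\ell$ on $[0,1]$. By Lemma~\ref{l:key}, $\Phi'$ is bounded in $C^k$ and bounded away from $0$. Hence $W=(\chi\Phi')\circ\Phi^{-1}$ is bounded in $C^k$ on $\Phi([0,1])$. Since $\xi\circ\f=\eps\f'=\eps\ell\,\Phi'$, we have
\[
\xit(x)=\eps\ell\;W\Bigl(\frac{x-x_0}{\ell}\Bigr)\qquad\text{for }x\in[\f(1),x_0].
\]
Therefore
\begin{equation}\label{e:small}
\|\xit\|_{k,[0,x_0]}\le C\eps\ell^{1-k}=C\ell .
\end{equation}

\emph{The flow.} Let $T=\max_i|\tau(f_i)|$ and take $x_0$ so small that $\eps T\le\frac14$. Put $y_0=\f(\frac14)$. For $|t|\le T$, the point $\xi^t(y_0)=\f(\frac14+\eps t)$ lies in $[\f(\frac12),x_0]$, where $\theta=1$. Let $y_1$ be the analogous point near $1$. (If an endpoint $j\in\{0,1\}$ is not in $Z$, put $y_j=j$.) Flows preserve order, so for $|t|\le T$ we have
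\[
\xit^{\,t}=\xi^t\ \text{ on }[y_0,y_1],\qquad \xit^{\,t}([0,y_0])\subset[0,x_0].
\]
The first relation gives $\xit^{\,\tau(f_i)}=f_i$ on $[y_0,y_1]$. By the second relation, \eqref{e:small} and Gronwall's inequality applied to the derivatives of the flow,
\[
\bigl\|\xit^{\,\tau(f_i)}-\id\bigr\|_{k,[0,y_0]}=O(\ell).
\]
Also $\norm{f_i-\id}_{k,[0,y_0]}\to0$ as $x_0\to0$, because $f_i$ is ITI at $0$. So the required inequality holds on $[0,y_0]$ when $x_0$ is small enough. The interval $[y_1,1]$ is treated in the same way.
\end{proof}

\subsection{Proof of Theorem A}\label{ss:A}

Let $(f_1,\dots,f_n)\in\RI$ generate the group $G$, let $Z$ be as in Proposition~\ref{p:str}, and fix $k\ge1$ and $\eta>0$. Call a component $I$ of $[0,1]\setminus Z$ \emph{large} if $\norm{f_i-\id}_{k,I}>\eta$ for some $i$. If $I$ has an endpoint in $Z$, the mean value theorem gives
\[
\norm{f_i-\id}_{k,I}\le|I|\cdot\norm{f_i-\id}_{k+1,[0,1]} .
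\]
Hence only finitely many components are large.

For $t\in[0,1]$, let $f_{i,t}$ be the identity outside the large components. On a large component $I$, apply Proposition~\ref{p:str} and set
\[
f_{i,t}=
\begin{cases}
\bigl(\id+t(h-\id)\bigr)^{p_i}&\text{in case (a), where $f_i=h^{p_i}$ on $I$,}\\[2pt]
\xit^{\,t\tau(f_i)}&\text{in case (b), with $\xit$ given by Proposition~\ref{p:trunc}.}
\end{cases}
\]
These maps are smooth on $\bar I$ and ITI at the points of $\bar I\cap Z$. There are finitely many junctions, so $t\mapsto(f_{1,t},\dots,f_{n,t})$ is a continuous path in $\RI$. It starts at the trivial action, and $\norm{f_{i,1}-f_i}_{k,[0,1]}\le\eta$ for all $i$. Thus $\Cid$ is dense in $\RI$. The closure of a path-connected set is connected, so $\RI$ is connected.\qed

\begin{remark}\label{r:iti}
If all the $f_i$ are ITI at $0$ and $1$, then so are all the $f_{i,t}$.
\end{remark}

\section{$\Z^n$-actions on the circle}

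We now prove Theorem B. We use standard facts about the rotation number $\rho$ (see \cite{Na1}): it is a homomorphism on abelian groups, it vanishes exactly on the maps with a fixed point, and a smooth diffeomorphism with irrational rotation number has all its orbits dense (Denjoy). By the first two facts, a commuting tuple generating a group $G$ belongs to $\RS$ if and only if $\rho(G)$ has rank at most $1$.

Fix $(f_1,\dots,f_n)\in\RS$. Let $G$ be the group it generates, and let $G_0$ be the kernel of $\rho|_G$.

\subsection{Groups of rank at most one}

\begin{lemma}\label{l:rank}
If $G$ has rank at most $1$, then $(f_1,\dots,f_n)\in\Cid$.
\end{lemma}

\begin{proof}
The torsion subgroup of $G$ is finite. By averaging a metric, it is smoothly conjugate to the group generated by a rotation $R_{1/q}$. As $\Diff\T^1$ is path-connected, we may assume that it is this group. Then $f_i=h^{a_i}R_{1/q}^{b_i}$ for some integers $a_i,b_i$ and some $h$ commuting with $R_{1/q}$. A lift $\tilde h$ of $h$ commutes with $x\mapsto x+1/q$, and so does $(1-t)\tilde h+t\,\id$. This deforms the action to $(R_{1/q}^{b_i})_i$, which is joined to the trivial action by the path $(R_{t/q}^{b_i})_i$. All the groups along the way have rank at most $1$, so the paths stay in $\RS$.
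\end{proof}

Suppose that some $f\in G$ has irrational rotation number. For $g\in G_0$, the set $\Fix(g)$ is closed, nonempty and $f$-invariant, so $g=\id$. Then $G\simeq\rho(G)$ has rank $1$, and Lemma~\ref{l:rank} applies.

We may therefore assume that $\rho(G)$ is finite, of order $q$, and that $G_0$ is not cyclic. Choose $r\in G$ with $\rho(r)=1/q$ and write $f_i=r^{b_i}g_i$ with $g_i\in G_0$. The elements $r^q,g_1,\dots,g_n$ generate $G_0$. They have a common fixed point: if $x$ is fixed by some of them and $g$ is another one, then $\lim_{m\to\infty}g^m(x)$ is fixed by those and by $g$. Let $Z=\bigcap_{g\in G_0}\ITI(g)$, an $r$-invariant set.

\subsection{No ITI point}

Assume $Z=\emptyset$ and cut the circle at a common fixed point $c$ of $G_0$. Since $G_0$ is not cyclic, case (b) of Proposition~\ref{p:str} holds on the whole resulting segment. By Theorem~\ref{t:T}, $\xi$ is also smooth across $c$. The map $r$ commutes with $\xi^t$ for a dense set of times $t$, hence for all $t$. So $(r^{b_i}\xi^{t\tau(g_i)})_i$, $t\in[0,1]$, is a path of commuting tuples with rational rotation numbers. It joins $(f_i)_i$ to $(r^{b_i})_i$, which lies in $\Cid$ by Lemma~\ref{l:rank}.

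\subsection{Existence of an ITI point}

Let $c\in Z$. Its $r$-orbit cuts the circle into $q$ arcs $J_j=r^j(J_0)$, $0\le j<q$, each preserved by $G_0$. Apply Theorem A and Remark~\ref{r:iti} to $(r^q,g_1,\dots,g_n)$ on $J_0$. We get a path of commuting tuples $(h_t,g_{1,t},\dots,g_{n,t})$, ITI at the ends of $J_0$, which is trivial for $t=0$ and as close as we wish to the given tuple for $t=1$. Define maps of the circle by
\[
\hat g_{i,t}=r^jg_{i,t}r^{-j}\ \text{ on }J_j,\qquad
r_t=\begin{cases}r&\text{on }J_0,\dots,J_{q-2},\\ h_t\,r^{1-q}&\text{on }J_{q-1}.\end{cases}
\]
At the ends of the arcs, $\hat g_{i,t}$ is ITI and $r_t$ has the same Taylor series as $r$, so these maps are smooth. They commute with one another because $h_t$ and the $g_{i,t}$ do. They all preserve the finite orbit of $c$, so $(r_t^{b_i}\hat g_{i,t})_i$ is a path in $\RS$. It starts at $(r_0^{b_i})_i$, which lies in $\Cid$ by Lemma~\ref{l:rank}, and it ends as close as we wish to $(f_i)_i$. This proves Theorem B.\qed

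\section{The estimate along an orbit}\label{s:est}

We prove Lemma~\ref{l:key}. The letter $C$ and the word \emph{bounded} refer to constants depending only on $f$ and $k$. Recall that $\delta=\eps\ell$, that $\eps,\ell\le1$, and that $\f(s)$ decreases from $x_0$ to $a$ as $s$ goes from $0$ to $+\infty$. Set
\[
v=\log|\f'|,\qquad \Psi=\eps^{-1}\log Df .
\]

\medskip\noindent\textbf{Step 1: $\Psi$ is bounded in $C^k$ on $[0,x_0]$.}
This is the Landau--Hadamard interpolation argument. Extend $w=f-\id$ by $0$ to the left of $0$; the result is smooth because $f$ is ITI at $0$. Let $N=(k+1)^2$ and $\lambda=\delta^{1/N}$. For $x\le x_0$, consider the function $y\mapsto w(x-\lambda y)$ on $[0,1]$. Its absolute value is at most $\delta$ by \eqref{e:record}, and that of its $N$-th derivative is at most $C\lambda^N=C\delta$. So its Taylor polynomial of degree $N-1$ at $0$ is at most $C\delta$ in absolute value on $[0,1]$. All norms on polynomials of degree less than $N$ are equivalent, so the coefficients are $O(\delta)$ too. For $0\le j\le k+1$ this gives
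\[
|D^jw(x)|\le C\delta\lambda^{-j}\le C\delta/\ell=C\eps .
\]
Since $Df=1+Dw$ is bounded away from $0$, it follows that $\norm{\log Df}_{k,[0,x_0]}\le C\eps$.

\medskip\noindent\textbf{Step 2: a series for $v'$.}
Differentiating $\f(s+\eps)=f(\f(s))$ and taking logarithms gives
\[
v(s+\eps)-v(s)=\eps\,\Psi(\f(s)).
\]
The field $\xi$ is $C^1$ at $a$, with $D\xi(a)=\log Df(a)$. Hence $v'=\eps^{-1}D\xi\circ\f$ tends to $\Psi(a)$ at $+\infty$. Differentiating the last display and telescoping, we get
\begin{equation}\label{e:series}
v'(s)=\Psi(a)-\eps\sum_{m\ge0}(\Psi\circ\f)'(s+m\eps).
\end{equation}

\medskip\noindent\textbf{Step 3: the size of $\f'$.}
For $s\ge0$, formula \eqref{e:series} and Step 1 give
\[
\int_s^{s+\eps}|v'|\le\eps|\Psi(a)|+\eps\int_a^{x_0}|D\Psi|\le C .
\]
So $|\f'|$ varies by a bounded factor on $[s,s+\eps]$, and therefore
\begin{equation}\label{e:speed}
C^{-1}\eps|\f'(s)|\le\f(s)-\f(s+\eps)\le C\eps|\f'(s)| .
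\end{equation}
The middle term is $\f(s)-f(\f(s))$. By \eqref{e:record} it is at most $\delta=\eps\ell$, with equality for $s=0$. Consequently
\begin{equation}\label{e:size}
|\f'|\le C\ell\le C\ \text{ on }[0,+\infty),\qquad |v(0)-\log\ell|\le C .
\end{equation}

\medskip\noindent\textbf{Step 4: bootstrap.}
We show by induction on $j=1,\dots,k$ that \eqref{e:series} can be differentiated $j-1$ times term by term, and that $v^{(j)}$ is bounded on $[0,+\infty)$.

Assume this is known for all orders less than $j$ (there is no assumption if $j=1$). Differentiating $\f'=-e^v$ gives $|\f^{(i)}|\le C|\f'|$ for $1\le i\le j$. By the chain rule, $(\Psi\circ\f)^{(j)}$ is a sum of a bounded number of terms
\[
(D^r\Psi\circ\f)\,\f^{(i_1)}\cdots\f^{(i_r)},\qquad 1\le r\le j,\quad 1\le i_1,\dots,i_r\le j .
\]
By Step 1 each term is at most $C|\f'|^r$ in absolute value, and hence at most $C|\f'|$ by \eqref{e:size}. Summing with \eqref{e:speed}, we obtain for all $s\ge0$ and all integers $M\ge0$
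\[
\eps\sum_{m\ge M}\bigl|(\Psi\circ\f)^{(j)}(s+m\eps)\bigr|\le C\bigl(\f(M\eps)-a\bigr).
\]
The right-hand side is at most $C$ and tends to $0$ as $M\to\infty$. So the series in \eqref{e:series}, differentiated $j-1$ times, converges uniformly, and $v^{(j)}$ is bounded. This completes the induction.

\medskip
Thus $v',\dots,v^{(k)}$ are bounded, and so is $v(0)-\log\ell$ by \eqref{e:size}. Hence $\log(|\f'|/\ell)=v-\log\ell$ is bounded in $C^k$ on $[0,1]$, which proves Lemma~\ref{l:key}.\qed

\begin{thebibliography}{EN2}

\bibitem[BE]{BE}
C.~\textsc{Bonatti}, H.~\textsc{Eynard-Bontemps} ---
\textit{Connectedness of the space of smooth actions of $\Z^n$ on the interval}.
Ergodic Theory Dynam. Systems \textbf{36} (2016). Section numbers refer to the 2012 preprint, arXiv:1209.1601.

\bibitem[Ey1]{Ey1}
H.~\textsc{Eynard} ---
\textit{A connectedness result for commuting diffeomorphisms of the interval}.
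Ergodic Theory Dynam. Systems \textbf{31} (2011), 1183--1191.

\bibitem[Ey2]{Ey2}
H.~\textsc{Eynard-Bontemps} ---
\textit{On the connectedness of the space of codimension one foliations on a closed $3$-manifold}.
Invent. Math. \textbf{204} (2016); arXiv:1404.5884.

\bibitem[EN1]{EN1}
H.~\textsc{Eynard-Bontemps}, A.~\textsc{Navas} ---
\textit{The space of $C^{1+ac}$ actions of $\Z^d$ on a one-dimensional manifold is path-connected}.
With an appendix in collaboration with T.~Virot. arXiv:2306.17731.

\bibitem[EN2]{EN2}
H.~\textsc{Eynard-Bontemps}, A.~\textsc{Navas} ---
\textit{How (not) to prove (un)distortion for diffeomorphisms of one-manifolds}.
arXiv:2607.04001.

\bibitem[Ko]{Ko}
N.~\textsc{Kopell} ---
\textit{Commuting diffeomorphisms}.
In \textit{Global Analysis}, Proc. Sympos. Pure Math. XIV, Amer. Math. Soc. (1970), 165--184.

\bibitem[Na1]{Na1}
A.~\textsc{Navas} ---
\textit{Groups of circle diffeomorphisms}.
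Chicago Lectures in Mathematics, University of Chicago Press, 2011.

\bibitem[Na2]{Na2}
A.~\textsc{Navas} ---
\textit{Sur les rapprochements par conjugaison en dimension $1$ et classe $C^1$}.
Compos. Math. \textbf{150} (2014); arXiv:1208.4815.

\bibitem[Se]{Se}
F.~\textsc{Sergeraert} ---
\textit{Feuilletages et diff\'eomorphismes infiniment tangents \`a l'identit\'e}.
Invent. Math. \textbf{39} (1977), 253--275.

\bibitem[St]{St}
S.~\textsc{Sternberg} ---
\textit{Local $C^n$ transformations of the real line}.
Duke Math. J. \textbf{24} (1957), 97--102.

\bibitem[Sz]{Sz}
G.~\textsc{Szekeres} ---
\textit{Regular iteration of real and complex functions}.
Acta Math. \textbf{100} (1958), 203--258.

\bibitem[Ta]{Ta}
F.~\textsc{Takens} ---
\textit{Normal forms for certain singularities of vectorfields}.
Ann. Inst. Fourier \textbf{23} (1973), no.~2, 163--195.

\bibitem[Yo]{Yo}
J.-C.~\textsc{Yoccoz} ---
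\textit{Centralisateurs et conjugaison diff\'erentiable des diff\'eomorphismes du cercle}.
Ast\'erisque \textbf{231} (1995), 89--242.

\end{thebibliography}
\end{document}
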